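# A short proof of regeneration for the linear Hawkes process with unbounded memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham proved that a subcritical linear Hawkes process whose kernel has a finite first moment splits into a finite delay and i.i.d. cycles of integrable length. We derive the full theorem from one elementary inequality: if Poisson intervals of load $\rho$ are removed from the half-line, the first remaining point after a stopping time $Y$ has mean at most $e^{\rho}\,\mathbb E Y$. The proof uses only Poisson void probabilities and the strong Markov property. It needs no queueing formula, Laplace transform, renewal theorem or stability theorem. A separate section recovers the quantitative results on the cycle length from the same identity and corrects the stated range of its exponential moments.

## 1. The theorem and earlier work

### Setting

We use the setting of Graham [4], on a filtered probability space satisfying the usual conditions. Fix an immigration rate $\lambda>0$, a window length $A\in[0,\infty)$, a measurable kernel $h:(0,\infty)\to[0,\infty)$, and an $\mathcal F_0$-measurable locally finite point process $N^{\rm in}$ on $(-\infty,0]$. Assume throughout that

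$$
m:=\int_0^\infty h(t)\,dt<1,\qquad m_1:=\int_0^\infty t\,h(t)\,dt<\infty,\qquad I:=\int_0^\infty h(t)\,N^{\rm in}([-t,0])\,dt<\infty\ \text{ a.s.}
$$

Write $(S_t\mu)(B)=\mu(B+t)$ for the shift of a measure.

An individual born at time $s$ has children at the points of a Poisson process on $(s,\infty)$ with intensity $h(\cdot-s)$, independently of other individuals. A *cluster* is the point process of birth times of an ancestor born at $0$ and all its descendants. Generation $n$ has mean size $m^n$, so a cluster is a.s. finite.

Let $\Gamma=\{(T_n,\mu_n)\}_{n\ge1}$ be an $(\mathcal F_t)$-Poisson process of rate $\lambda$ on $(0,\infty)$, marked by i.i.d. clusters. In particular, $\Gamma$ is independent of $\mathcal F_0$, and all of $\mu_n$ is revealed at time $T_n$. Let $D_0$ consist of $N^{\rm in}$, its children born in $(0,\infty)$, and their descendants, all sampled $\mathcal F_0$-measurably. Set

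$$
\psi_t(\Gamma)=\sum_{T_n\le t}S_{-T_n}\mu_n,\qquad \psi(\Gamma)=\sum_{n\ge1}S_{-T_n}\mu_n,\qquad D_t=D_0+\psi_t(\Gamma),\qquad N=D_0+\psi(\Gamma).
$$

This is the Hawkes–Oakes construction [5] of the linear Hawkes process with initial condition $N^{\rm in}$. In its own filtration, $N$ has intensity $\lambda+\int_{(-\infty,t)}h(t-s)\,N(ds)$ for $t>0$.

An *$A$-regeneration time* is an a.s. finite stopping time $\sigma$ such that $(S_\sigma N)|_{(-A,\infty)}$ is independent of $\mathcal F_\sigma$ and has the law of $\psi(\Gamma)|_{(-A,\infty)}$. Define

$$
\begin{aligned}
\tau_0&=\inf\{t\ge0: D_t((t-A,\infty))=0\},\\
\tau_k&=\inf\{t>\tau_{k-1}: D_t([t-A,\infty))\ne0,\ D_t((t-A,\infty))=0\},\qquad k\ge1,\\
\tau=\tau(\Gamma)&=\inf\{t>0: \psi_t(\Gamma)([t-A,\infty))\ne0,\ \psi_t(\Gamma)((t-A,\infty))=0\}.
\end{aligned}
$$

**Theorem 1** (Graham [4, Theorem 3.3]).

1. *Every $\tau_k$, $k\ge0$, is an $A$-regeneration time.*
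2. *The delay $N|_{(-A,\tau_0]}$ and the cycles $(S_{\tau_{k-1}}N)|_{(-A,\tau_k-\tau_{k-1}]}$, $k\ge1$, are independent. Each cycle has the law of $\psi(\Gamma)|_{(-A,\tau]}$, which equals $N|_{(-A,\tau_1]}$ when $N^{\rm in}=0$.*
3. *The variables $\tau$ and $\tau_k-\tau_{k-1}$ are integrable. The $\tau_k$ are integrable if $\tau_0$ is.*

### Previous proofs

The difficulty is to show that the times are finite and the cycle lengths integrable. Graham's proof, the simplest I know, uses three separate arguments.

- It identifies $\tau$ with the busy cycle of an $M/G/\infty$ queue and invokes Takács's theorem [11] on the Laplace transform and moments of that cycle.
- It invokes the stability theorem of Brémaud and Massoulié [1] to show that $D_0$ dies out.
- It proves $\tau_0<\infty$ by first constructing the regeneration sequence of the process started empty, and then comparing the two processes.

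A textbook alternative to Takács's transform is to prove that busy cycles are finite and then apply a renewal limit theorem to the probability that the queue is empty. The delay still needs its own argument.

The connection with queues is due to Costa, Graham, Marsalle and Tran [2], who treat kernels of bounded support. Raad [9] constructs different renewal times, also for nonlinear processes, by a splitting method under stronger decay assumptions. Foucart and Yuan [3] obtain first-passage transforms for extremal shot noise processes, which include the largest residual service time of this queue, through their generators.

### What is new

The contribution is the proof in Section 2. Both $\tau_0$ and $\tau$ are first entrance times into one random set, and Lemma 2 bounds every such time directly. The lemma does not assume that the entrance time is finite, so it gives finiteness and integrability together. It replaces both Takács's theorem and the comparison of two processes. The stability theorem is replaced by counting children. No result of [4] is used.

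The set is a random cutout in the sense of Mandelbrot [7], and identity (2) below is the classical first-entrance decomposition. The definition of the $\tau_k$ and the idea of restarting $\Gamma$ at these times are Graham's.

Section 3 is not needed for Theorem 1. It recovers the known transform and moment formulas for $\tau$, adds the exact conditional mean of the delay, and corrects the exponential moment claim of [4, Theorem 4.3].

## 2. The proof

We use two standard facts about Poisson processes.

- A set of intensity measure $a$ contains no point with probability $e^{-a}$.
- *Strong Markov property.* If $\sigma$ is a stopping time, then on $\{\sigma<\infty\}$ and conditionally on $\mathcal F_\sigma$, the process $\Gamma^\sigma=\{(T_n-\sigma,\mu_n):T_n>\sigma\}$ has the law of $\Gamma$.

Let $L_n$ be the last point of $\mu_n$, and let $W_n=L_n+A$. Write $L$ and $W$ for generic copies. The length $L$ is at most the sum of all parent-to-child delays in the cluster. The delays from one individual to its children have mean total $m_1$. Hence $\mathbb E L\le\sum_{n\ge0}m^n m_1$, and

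$$
\rho:=\lambda\,\mathbb E W\le\lambda\Big(A+\frac{m_1}{1-m}\Big)<\infty .
$$

Define the uncovered set and its first point from time $y$ onwards by

$$
Z=Z(\Gamma)=[0,\infty)\setminus\bigcup_{n\ge1}[T_n,T_n+W_n),\qquad d(y)=\inf\big(Z\cap[y,\infty)\big),
$$

with $\inf\emptyset=\infty$. The indicator of $Z$ is an adapted right-continuous step process. So for any stopping time $Y$, the time $d(Y)$ is a stopping time, and it belongs to $Z$ when finite. The void probability formula gives

$$
p(t):=\mathbb P(t\in Z)=\exp\Big(-\lambda\int_0^t\mathbb P(W>u)\,du\Big)\ \ge\ e^{-\rho}. \tag{1}
$$

**Lemma 2.** *For every stopping time $Y$,*
$$\mathbb E\,d(Y)\le e^{\rho}\,\mathbb E Y.$$

*Proof.* Put $\sigma=d(Y)$. The set $Z$ misses $[Y,\sigma)$. If $\sigma<\infty$, no interval started by time $\sigma$ extends beyond $\sigma$, so $Z\cap[\sigma,\infty)=\sigma+Z(\Gamma^\sigma)$. By the strong Markov property,

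$$
p(t)=\mathbb P(t\in Z,\ t<Y)+\mathbb E\big[p(t-\sigma);\ \sigma\le t\big]. \tag{2}
$$

Integrate over $t\in[0,b]$ and move the last term to the left. With $|\cdot|$ denoting Lebesgue measure, this gives

$$
\mathbb E\int_{b-(\sigma\wedge b)}^{b}p(t)\,dt=\mathbb E\,\big|Z\cap[0,Y\wedge b)\big|. \tag{3}
$$

By (1), the left side is at least $e^{-\rho}\,\mathbb E[\sigma\wedge b]$. The right side is at most $\mathbb E Y$. Let $b\to\infty$. ∎

**Proof of Theorem 1.**

*The delay.* Given $N^{\rm in}$, the number of its children in $(0,\infty)$ is Poisson with mean $\sum_{s\in N^{\rm in}}\int_{-s}^\infty h(t)\,dt=I<\infty$. Each child starts a finite cluster. Therefore

$$
X:=\min\{t\ge0:D_0((t-A,\infty))=0\}
$$

is a.s. finite. It is also $\mathcal F_0$-measurable. By the definitions, for $t\ge0$,

$$
D_t((t-A,\infty))=0\iff t\in Z\cap[X,\infty). \tag{4}
$$

Thus $\tau_0=d(X)$. Since $\Gamma$ is independent of $\mathcal F_0$, Lemma 2 for constant $Y$ gives

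$$
\mathbb E[\tau_0\mid\mathcal F_0]\le e^\rho X<\infty\quad\text{a.s.}
$$

*The cycle length.* By definition, $\tau$ is the first point of $Z$ of the form $T_n+W_n$. Any such point is at least $d(T_1)$. Conversely, $d(T_1)$ has this form when it is finite: either it exceeds $T_1$ and is the right end of a covering interval, or it equals $T_1$ and $W_1=0$. So $\tau=d(T_1)$, and Lemma 2 gives

$$
\mathbb E\tau\le e^\rho/\lambda<\infty .
$$

*Restarting.* Suppose that $\sigma=\tau_k$ is an a.s. finite stopping time lying in $Z\cap[X,\infty)$. We have shown this for $k=0$. By (4), $S_\sigma D_\sigma$ vanishes on $(-A,\infty)$. Hence, as measures on $(-A,\infty)$,

$$
S_\sigma N=\psi(\Gamma^\sigma),\qquad S_\sigma D_{\sigma+t}=\psi_t(\Gamma^\sigma)\quad(t\ge0).
$$

The first equality and the strong Markov property show that $\tau_k$ is an $A$-regeneration time. Since $[t-A,\infty)\subset(-A,\infty)$ for $t>0$, the second equality gives

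$$
\tau_{k+1}=\sigma+\tau(\Gamma^\sigma)<\infty\quad\text{a.s.}
$$

Equivalently, $\tau_{k+1}=d(Y)$, where $Y$ is the first $T_n$ greater than $\sigma$. So $\tau_{k+1}$ is again a stopping time in $Z\cap[X,\infty)$, and induction proves part 1.

Cycle $k+1$ and its length are obtained by evaluating the map $\Gamma\mapsto(\psi(\Gamma)|_{(-A,\tau]},\tau)$ at $\Gamma^{\sigma}$. They therefore have the law of $(\psi(\Gamma)|_{(-A,\tau]},\tau)$ and are independent of $\mathcal F_{\sigma}$. The delay and the first $k$ cycles are $\mathcal F_{\sigma}$-measurable, because $N=D_{\sigma}$ on $(-\infty,\sigma]$. When $N^{\rm in}=0$ we have $N=\psi(\Gamma)$, $\tau_0=0$ and $\tau_1=\tau$. This proves part 2.

Finally, every $\tau_k-\tau_{k-1}$ has mean $\mathbb E\tau<\infty$, so $\mathbb E\tau_k=\mathbb E\tau_0+k\,\mathbb E\tau$. This proves part 3. ∎

## 3. Quantitative consequences

### Means and the Laplace transform

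**Proposition 3.** *We have*
$$
\mathbb E\tau=\frac{e^\rho}{\lambda},\qquad \mathbb E[\tau_0\mid\mathcal F_0]=e^\rho\int_0^Xp(t)\,dt .
$$
*In particular, $\tau_0$ is integrable if and only if $X$ is. For $\Re s>0$, Takács's formula holds:*
$$
\mathbb E e^{-s\tau}=1-\frac1{(\lambda+s)\,\hat p(s)},\qquad\text{where }\ \hat p(s)=\int_0^\infty e^{-st}p(t)\,dt .
$$

*Proof.* Let $Y$ be an integrable stopping time, so that $\sigma=d(Y)$ is integrable. The left side of (3) equals $\mathbb E\int_0^{\sigma\wedge b}p(b-u)\,du$. Since $p\le1$ and $p(t)\to e^{-\rho}$, dominated convergence gives

$$
\mathbb E\,d(Y)=e^\rho\,\mathbb E\,|Z\cap[0,Y)| .
$$

For the first mean, take $Y=T_1$ and note that $[0,T_1)\subset Z$. For the second, take $Y$ constant and condition on $\mathcal F_0$. The integrability criterion follows from $e^{-\rho}\le p\le1$.

For $Y=T_1$, identity (2) reads

$$
p(t)=e^{-\lambda t}+\mathbb E[p(t-\tau);\ \tau\le t]. \tag{5}
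$$

Taking Laplace transforms gives $\hat p(s)\,(1-\mathbb Ee^{-s\tau})=1/(\lambda+s)$. ∎

### Second and exponential moments

Put

$$
r(t)=e^\rho p(t)-1=e^{\lambda\mathbb E(W-t)^+}-1,\qquad J(\alpha)=\alpha\int_0^\infty e^{\alpha t}r(t)\,dt .
$$

Part (a) below appears in [4, Theorem 4.1]. Geometric convolution series such as (6) are known for the busy period; see [6, 10].

**Proposition 4.**

(a) *We have*
$$\mathbb E\tau^2=\frac{2e^\rho}{\lambda}\Big(\frac1\lambda+\int_0^\infty r(t)\,dt\Big),$$
*and this is finite if and only if $\int t^2h(t)\,dt<\infty$.*

(b) *For $\alpha>0$, we have $\mathbb Ee^{\alpha\tau}<\infty$ if and only if $\alpha<\lambda$ and $J(\alpha)<1$. In that case*
$$
\mathbb Ee^{\alpha\tau}=1+\frac{\alpha e^\rho}{(\lambda-\alpha)(1-J(\alpha))}.
$$

*Proof.* Let $q(t)=\mathbb P(\tau>t)$, $g(t)=e^{-\lambda t}$ and $f(t)=\lambda\,\mathbb P(W>t)\,p(t)$. By (1), $p(t)=1-\int_0^tf$. Hence $\int_t^\infty f=e^{-\rho}r(t)$, and $f$ has total mass $c=1-e^{-\rho}<1$.

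The expectation in (5) equals

$$
1-q(t)-\int_0^tf(u)\big(1-q(t-u)\big)\,du=p(t)-q(t)+(f*q)(t).
$$

So $q=g+f*q$. Iterating, and using $f^{*n}*q\le c^n\to0$, we get

$$
q=\sum_{n\ge0}f^{*n}*g. \tag{6}
$$

(a) By (6) and Tonelli's theorem,

$$
\tfrac12\,\mathbb E\tau^2=\int_0^\infty t\,q(t)\,dt=\frac{1}{\lambda^2(1-c)}+\frac{1}{\lambda(1-c)^2}\int_0^\infty t f(t)\,dt .
$$

Since $\int tf(t)\,dt=e^{-\rho}\int r(t)\,dt$, this is the stated formula. As $e^{-\rho}\le p\le1$, it is finite exactly when $\int t\,\mathbb P(W>t)\,dt<\infty$, that is, when $\mathbb EL^2<\infty$.

Generation $n\ge1$ of a cluster has intensity $h^{*n}$, so

$$
\mathbb EL^2\le\sum_{n\ge1}\int t^2h^{*n}(t)\,dt\le\sum_{n\ge1}n^2m^{n-1}\int t^2h(t)\,dt .
$$

Conversely, the first generation gives $\mathbb P(L>t)\ge1-\exp(-\int_t^\infty h)\ge\frac12\int_t^\infty h$. Hence $\mathbb EL^2\ge\frac12\int t^2h(t)\,dt$.

(b) Tonelli's theorem gives $F:=\int_0^\infty e^{\alpha t}f(t)\,dt=c+e^{-\rho}J(\alpha)$. By (6), with values in $[0,\infty]$,

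$$
\frac{\mathbb Ee^{\alpha\tau}-1}{\alpha}=\int_0^\infty e^{\alpha t}q(t)\,dt=\Big(\int_0^\infty e^{(\alpha-\lambda)t}\,dt\Big)\sum_{n\ge0}F^n .
$$

The claim follows because $1-F=e^{-\rho}(1-J(\alpha))$. ∎

### Kernels with an exponential moment

The bound on $L$ below is due to Møller and Rasmussen [8], and the domination of $\tau$ to Graham [4].

**Corollary 5.** *Suppose that $\theta>0$ and $\int e^{\theta t}h(t)\,dt\le1$. Then $\mathbb P(L>t)\le e^{-\theta t}$, and $\tau$ is stochastically dominated by the time obtained when the $L_n$ are replaced by independent exponential variables of rate $\theta$. Moreover,*

$$
\mathbb Ee^{\alpha\tau}<\infty\quad\text{if}\quad 0<\alpha\le\frac{\min(\lambda,\theta)}{1+e^{\lambda(A+1/\theta)}}, \tag{7}
$$

$$
\mathbb Ee^{\alpha\tau}=\infty\quad\text{if}\quad A>0\ \text{ and }\ \alpha\ge\frac{\lambda}{e^{\lambda A}-1-\lambda A}. \tag{8}
$$

*Proof.* Let $L^{(n)}$ be the last birth time in generations $0,\dots,n$. We show by induction that $\mathbb P(L^{(n)}>t)\le e^{-\theta t}$ for all real $t$. This is trivial if $n=0$ or $t<0$. For $t\ge0$, a union bound over the ancestor's children gives

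$$
\mathbb P(L^{(n+1)}>t)\le\int_0^\infty h(u)\,\mathbb P(L^{(n)}>t-u)\,du\le e^{-\theta t}.
$$

Let $n\to\infty$ to get the bound on $L$. The domination follows by coupling, since $\tau=d(T_1)$ is nondecreasing in every $W_n$.

Put $\kappa=\min(\lambda,\theta)$ and $K=e^{\lambda(A+1/\theta)}$. For $t\le A$ we have $\mathbb E(W-t)^+\le A-t+1/\theta$, so $r(t)<Ke^{-\lambda t}$. For $t\ge A$ we have $\mathbb E(W-t)^+\le e^{-\theta(t-A)}/\theta$, so convexity of the exponential gives

$$
r(t)\le(e^{\lambda/\theta}-1)\,e^{-\theta(t-A)}<Ke^{-\lambda A-\theta(t-A)} .
$$

In both cases $r(t)<Ke^{-\kappa t}$. For $\alpha$ as in (7), it follows that $\alpha<\lambda$ and $J(\alpha)<\alpha K/(\kappa-\alpha)\le1$.

On the other hand, $W\ge A$ gives

$$
J(\alpha)\ge\alpha\int_0^A\big(e^{\lambda(A-t)}-1\big)\,dt=\frac{\alpha}{\lambda}\big(e^{\lambda A}-1-\lambda A\big),
$$

which is at least $1$ for $\alpha$ as in (8). Proposition 4(b) now gives both claims. ∎

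**A correction.** Theorem 4.3 in the arXiv version of [4] asserts that $\mathbb Ee^{\alpha\tau}<\infty$ for every $\alpha<\min(\lambda,\theta)$, whatever the value of $A$. This is false. Take $\lambda=\theta=1$, $h(t)=e^{-2t}$ and $A=2$. Then $\int h=\frac12$ and $\int e^{\theta t}h(t)\,dt=1$. But $e^2-3>4$, so (8) gives $\mathbb Ee^{\tau/4}=\infty$.

By (7) and (8), the critical exponent is of order $e^{-\lambda A}$ as $A\to\infty$. The exponent $\alpha$ in the concentration inequality [4, Theorem 5.5] should therefore be chosen using Proposition 4(b) or (7). Theorem 1 is unaffected.
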